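\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathcal C}
\def\E{\mathbf E}
\def\A{\mathcal A}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\O{\mathcal O}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Widths of all the resonances of a Helmholtz resonator]{Widths of all the resonances of a Helmholtz resonator with straight neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponential law found by Duyckaerts, Grigis and Martinez for the first resonance of a Helmholtz resonator holds at every eigenvalue of every smooth cavity, unless the neck is exceptional. In the plane it suffices to exclude a countable set of angles, independent of the cavity. For an arbitrary straight neck, we prove a lower bound on the widths that is valid at all energies, and whose exponent has the optimal order in dimension at least three.
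\end{abstract}

\maketitle

\section{Introduction}

A Helmholtz resonator is a cavity that communicates with the surrounding space through a narrow neck. Its vibrations are described by the resonances of the Dirichlet Laplacian. The real part of a resonance gives the frequency of a mode, and its width (the modulus of its imaginary part) gives the rate at which the mode dies out. If the neck has length $L$ and section $\eps D$, with $\eps\to0_+$, some resonances $\rho(\eps)$ approach the eigenvalues of the cavity, and one wants to know how small their widths are.

The convergence is due to Beale \cite{Be}, and an exponentially small upper bound to Hislop and Martinez \cite{HM}. After the particular geometries treated in \cite{MN1,MN2}, Duyckaerts, Grigis and Martinez \cite{DGM1} proved in any dimension that the resonance associated with the lowest eigenvalue satisfies
\be\label{law}
\lim_{\eps\to0_+}\eps\ln|\im\rho(\eps)|=-2\alpha_0L,
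\ee
where $\alpha_0^2$ is the first Dirichlet eigenvalue of $D$. In \cite{DGM2} they extended \eqref{law} to simple eigenvalues whose nodal set avoids the neck. Both proofs, like the earlier work \cite{BHM}, need an eigenfunction of constant sign in the neck. For dumbbell domains, the passage of an eigenfunction with a simple zero through a thin tube is analysed in \cite{FT,AFT}. The effect of higher vanishing orders on the eigenvalues of a domain with a tube is studied in \cite{FO,AO}. At high energy and for fixed $\eps$, the relevant result is that of Burq \cite{Bu}: the resonances of a fixed smooth obstacle satisfy $|\im\rho|\ge e^{-C\sqrt{\re\rho}}$.

In this paper we remove all conditions on the eigenvalue. Since symmetries can destroy \eqref{law}, this is done in two ways. First, we show that \eqref{law} holds, with its prefactor, at all the eigenvalues of any given cavity, whatever their multiplicities and nodal sets, as soon as the neck is not exceptional (Theorem \ref{th1}). In dimension two, one and the same neck works for all cavities. Second, for every neck, we bound from below the widths of all the resonances, uniformly in $\eps$ and in the energy (Theorem \ref{th2}). This bound contains the theorem of \cite{DGM1} at the bottom of the spectrum. At high energy it becomes $\exp(-C\sqrt{\re\rho}/\eps)$, an order which is attained (Theorem \ref{th3}).

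For the first result, we blow up the resonant state at both ends of the neck, in the spirit of \cite{FT,AFT}, and we sort the eigenfunctions by their vanishing orders as in \cite{ALM,AO}. This reduces \eqref{law} to the fact that certain harmonic functions on a model junction excite the first transversal mode. These functions change sign, and the main point is to exclude cancellations. In the plane we use a reflection argument and a transcendence property of the Schwarz--Christoffel map. In higher dimension we deform the section into a union of small balls. For the second result, we prove that the resonant state loses at most a factor $e^{C\sqrt{\re\rho}}$ at each of $\O(1/\eps)$ steps leading from the cavity to the exterior. As in \cite{DGM1}, we use local Carleman estimates \cite{LR} and the limiting weights of \cite{KSU}, but we convexify the latter so that the constants do not depend on the number of steps.

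\section{Assumptions and results}

Let $\C,\mathcal B\subset\R^n$ ($n\ge2$) be bounded open sets with $C^\infty$ boundary, such that $\C$ and $\E:=\R^n\setminus\overline{\mathcal B}$ are connected. We write $x=(x_1,x')$ and $M_0=(L,0)$ with $L>0$. As in \cite{DGM1}, we assume
\begin{gather}
\label{hyp1}
\overline\C\subset\mathcal B,\qquad 0\in\partial\C,\qquad M_0\in\partial\mathcal B,\qquad (0,L)\times\{0\}\subset\mathcal B\setminus\overline\C;\\
\label{hyp2}
\text{the $x_1$-axis is transversal to $\partial\C$ at $0$ and to $\partial\mathcal B$ at $M_0$.}
\end{gather}
A \emph{section} is a bounded connected open set $D\subset\R^{n-1}$ with smooth boundary, containing $0$. We denote its Dirichlet eigenvalues by $\alpha_0^2<\alpha_1^2\le\dots$ ($\alpha_j>0$), and real orthonormal eigenfunctions by $\varphi_j$, with $\varphi_0>0$. For a small fixed $\eps_0>0$, the resonator is
$$\Omega_\eps:=\C\cup\E\cup\big((-\eps_0,L+\eps_0)\times\eps D\big).$$
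Let $P_\eps$ and $P_\C$ be the Dirichlet Laplacians of $\Omega_\eps$ and $\C$, and let $\lambda_0$ be the lowest eigenvalue of $P_\C$. The resonances of $P_\eps$ are the poles of its cut-off resolvent, continued from the upper half-plane to $\{\re z>0\}$. Near the real axis they are the eigenvalues obtained by complex dilation \cite{DZ}. By \cite{Be,HM}, each eigenvalue of $P_\C$ is a limit of resonances as $\eps\to0_+$.

Let $\lambda$ be an eigenvalue of $P_\C$ of multiplicity $m$. A non-zero eigenfunction vanishes to finite order at $0$ \cite{AE}. We define $1\le\ell_1\le\dots\le\ell_m$ by requiring that the eigenfunctions vanishing to order at least $\ell$ form a space of dimension $\#\{i:\ell_i\ge\ell\}$. We call $\lambda$ \emph{regular} if there are constants $c_1,\dots,c_m>0$ such that any resonances $\rho(\eps)$ tending to $\lambda$ as $\eps\to0_+$ satisfy
\be\label{sharp}
\im\rho(\eps)=-(c_j+o(1))\,\eps^{2\ell_j+2n-2}\,e^{-2\alpha_0L/\eps}
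\ee
for some $j=j(\eps)$. In that case \eqref{law} holds for all of them.

When $n=2$, let $\beta\in(0,\pi)$ be the angle between the positive $x_1$-axis and the tangent to $\partial\C$ at $0$, oriented towards increasing $x_2$. Our first result is the following.

\begin{theorem}\label{th1}\sl
Assume \eqref{hyp1}--\eqref{hyp2}.
\begin{itemize}
\item[(i)] Let $n=2$. There is a countable set $\mathcal N_D\subset(0,\pi)$, depending only on $D$, such that if $\beta\notin\mathcal N_D$, then every eigenvalue of $P_\C$ is regular.
\item[(ii)] Let $n=2$ and $D=(-d,d)$. If $\beta\ne\pi/2$, then every simple eigenvalue of $P_\C$ is regular.
\item[(iii)] Let $n\ge3$, and let $\C,\mathcal B$ be given. The sections $D$ for which every eigenvalue of $P_\C$ is regular form a residual, hence dense, set in the $C^\infty$ topology.
\item[(iv)] For any $n$ and $D$, a simple eigenvalue with $\ell_1=1$ is regular.
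\end{itemize}
\end{theorem}

By Hopf's lemma, (iv) covers the cases considered in \cite{DGM1,DGM2}.

\begin{remark}\label{sym}\sl
Some necks have to be excluded. Suppose that the resonator is symmetric with respect to a hyperplane containing the $x_1$-axis, and that $\lambda$ is simple with an odd eigenfunction, like the second eigenvalue of a long ellipsoid of revolution. Then $\im\rho(\eps)=\O(\eps^{-2}e^{-2\alpha_1L/\eps})$ (see the end of Section \ref{S4}). Thus the condition $\beta\neq\pi/2$ in (ii) is necessary. When $n\ge3$ and $D$ is a ball centred at $0$, such examples exist for every inclination of the neck, so (i) is specific to the plane.
\end{remark}

The next result has no exceptions, and is uniform in the energy.

\begin{theorem}\label{th2}\sl
Assume \eqref{hyp1}--\eqref{hyp2}, and let $\lambda_*>0$. There exist $C,\eps_1>0$ such that, for $0<\eps<\eps_1$, every resonance $\rho$ of $P_\eps$ with $\re\rho\ge\lambda_*$ satisfies
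$$|\im\rho|\ge\frac{\eps^{2n}}{C}\exp\Big(-\frac{2L}{\eps}\Big(\alpha_0+C\sqrt{(\re\rho-\lambda_0)_+}\Big)\Big).$$
\end{theorem}

\begin{theorem}\label{th3}\sl
Assume in addition that $n\ge3$, and that $\C$, $\mathcal B$ and $D$ are invariant under the rotations of the $(x_2,x_3)$-plane. There exist $c,\eps_1,\Lambda_1>0$ such that, for all $0<\eps<\eps_1$ and $\Lambda\ge\Lambda_1$, the operator $P_\eps$ has a resonance $\rho$ with
$$c\Lambda\le\re\rho\le\Lambda,\qquad|\im\rho|\le e^{-c\sqrt\Lambda/\eps}.$$
\end{theorem}

\begin{remark}\sl
We do not determine the smallest possible set $\mathcal N_D$. We also leave open whether the high-energy exponent of Theorem \ref{th2} is attained when $n=2$.
\end{remark}

\section{Background properties}

Functions satisfying a Dirichlet condition are extended by $0$. We set $B_r:=\{|x|<r\}$, and $\|\cdot\|_X$ stands for the norm of $L^2(X)$. Fix $R$ with $\overline{\mathcal B}\subset B_{R-1}$, and $\chi_0\in C_0^\infty(B_{2R};[0,1])$ equal to $1$ near $\overline B_R$. Let $\mathcal R_0(z)$ be the continued free resolvent. A function $u$ is \emph{outgoing} at energy $\rho$ if
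\be\label{out}
(1-\chi_0)u=\mathcal R_0(\rho)[\Delta,\chi_0]u.
\ee
Each resonance $\rho$ has a resonant state, that is, a non-zero outgoing solution $u\in H^1_{\rm loc}(\R^n)$ of $(\Delta+\rho)u=0$ in $\Omega_\eps$, vanishing outside $\Omega_\eps$ \cite[Chapter 4]{DZ}. We normalize it by $\|u\|_{B_{5R}}=1$. Green's formula then gives
\be\label{green}
-\im\rho=\Phi(u):=\im\int_{|x|=5R}\overline u\,\partial_ru.
\ee
By Rellich's theorem, an outgoing function at a positive energy with $\Phi=0$ vanishes near infinity. In particular, the Dirichlet problem in $\E$ has no positive resonance.

We also fix $r_1\ge10$ such that, for small $\eps$, the two mouths of the neck lie within distance $r_1\eps/2$ of $0$ and $M_0$. The \emph{straight part} of the neck is $(r_1\eps,L-r_1\eps)\times\eps D$.

\begin{lemma}\label{comp}\sl
Let $\eps\to0_+$ and $\rho\to\lambda>0$ along a sequence. Let $w\in H^1_{\rm loc}(\R^n)$ be outgoing, vanish outside $\Omega_\eps$, and solve $(\Delta+\rho)w=f$ in $\Omega_\eps$, with $f\in L^2$ vanishing outside the straight part. If $w=0$ on $\C$, or if $\lambda$ is not an eigenvalue of $P_\C$, then for small $\eps$,
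$$\|w\|_{H^1(B_{5R})}\le C\eps\|f\|.$$
\end{lemma}

\begin{proof}
Otherwise we may assume that $\|w\|_{H^1(B_{5R})}=1$, that $\eps\|f\|\to0$, and that $w$ converges weakly. The limit vanishes outside $\C\cup\E$, is outgoing, and solves the homogeneous Dirichlet problems in $\C$ and $\E$. Hence it is $0$. So $w\to0$ in $L^2(B_{5R})$ and, by interior regularity and \eqref{out}, in $H^2(B_{5R}\setminus B_{2R})$. Poincar\'e's inequality on $\eps D$ gives $|\int f\overline w|\le C\eps\|f\|\to0$. Green's formula now yields $\|\nabla w\|_{B_{5R}}\to0$, a contradiction.
\end{proof}

Taking $f=0$, we recover the fact that resonances can accumulate on $(0,\infty)$ only at eigenvalues of $P_\C$.

We turn to the model junction. Let $\nu$ be the inward unit normal to $\C$ at $0$, so that $\nu_1<0$, and set
$$\Pi:=\{\nu\cdot y>0\},\qquad J:=\Pi\cup(\R\times D),\qquad\Sigma:=\partial\Pi\cap(\R\times D).$$
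Let $\mathcal E(J)$ be the space of $v\in H^1_{\rm loc}(\R^n)$ that vanish almost everywhere outside $J$ and have finite energy $\int|\nabla v|^2$. The complement of $J$ contains an open cone, so Hardy's inequality $\int(1+|y|^2)^{-1}|v|^2\le C\int|\nabla v|^2$ holds on $\mathcal E(J)$. Thus $\mathcal E(J)$ is a Hilbert space for the energy. Since $J$ is locally Lipschitz, $C_0^\infty(J)$ is dense in it, and its only harmonic element is $0$.

If $H$ is a harmonic polynomial vanishing on $\partial\Pi$, let $W_H\in\mathcal E(J)$ be the solution of
\be\label{WH}
\int\nabla W_H\cdot\nabla v=\int_\Sigma v\,\partial_\nu H\qquad(v\in\mathcal E(J)).
\ee
Equivalently, $U_H:=H\mathbf 1_\Pi+W_H$ is harmonic in $J$. We define
\begin{align*}
\Q(H,H')&:=\int\nabla W_H\cdot\nabla W_{H'}=\int_\Sigma W_H\,\partial_\nu H',\\
\A(H)&:=e^{\alpha_0t}\int_DW_H(t,y')\varphi_0(y')\,dy'\qquad(t\text{ large}).
\end{align*}
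By separation of variables, $\A(H)$ does not depend on $t$. The bilinear form $\Q$ is positive definite on real polynomials, since $W_H=0$ forces $\partial_\nu H=0$ on $\Sigma$, and then $H=0$.

\begin{lemma}\label{LZ}\sl
Let $G:=\chi(-\nu\cdot y)e^{\alpha_0y_1}\varphi_0(y')$, where $\chi\ge0$ is smooth, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. There is a unique harmonic function $Z$ on $J$ with $Z-G\in\mathcal E(J)$. It is positive, and
\be\label{AZ}
2\alpha_0\,\A(H)=\int_\Sigma Z\,\partial_\nu H.
\ee
\end{lemma}

\begin{proof}
In $J$, the function $\Delta G$ is bounded and has bounded support. So $Z=G+W$, where $W\in\mathcal E(J)$ solves $-\Delta W=\Delta G$. The negative part satisfies $Z_-\le|W|$. Test the equation with $\zeta(y/r)^2Z_-$, where $\zeta$ is a cut-off equal to $1$ near $0$, and let $r\to\infty$. Hardy's inequality gives $Z_-=0$, hence $Z>0$. Finally,
$$\int_\Sigma Z\,\partial_\nu H=\int\nabla W_H\cdot\nabla W=\int_JW_H\,\Delta G=\int_{\{t\}\times D}(W_H\partial_1G-G\,\partial_1W_H)$$
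for large $t$, and the last integral equals $2\alpha_0\A(H)$.
\end{proof}

\section{Transmission through the neck}\label{S4}

Fix an eigenvalue $\lambda$ of $P_\C$. Choose a real orthonormal basis $e_1,\dots,e_m$ of its eigenspace such that, for each $\ell$, the $e_i$ with $\ell_i\ge\ell$ span the eigenfunctions vanishing to order at least $\ell$ at $0$. The leading Taylor term $H_i$ of $e_i$ is homogeneous of degree $\ell_i$, is harmonic, and vanishes on $\partial\Pi$. By construction, the $H_i$ are linearly independent.

A \emph{profile} of order $\ell$ is a polynomial $H=\sum_{\ell_i\le\ell}p_iH_i$, with $\sum_{\ell_i=\ell}|p_i|^2=1$, such that for some $\mu$,
\be\label{prof}
\Q(H,H_i)=0\quad(\ell_i<\ell),\qquad\Q(H,H_i)=\mu p_i\quad(\ell_i=\ell).
\ee
The first equations determine $H$ linearly from $p:=(p_i)_{\ell_i=\ell}$. The others then read $S_\ell p=\mu p$, where $S_\ell$ is a Schur complement, real symmetric and positive definite. In particular $\mu>0$. We consider the condition
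\be\label{cond}
\A(H)\ne0\quad\text{for every profile }H.
\ee
Writing $\A(H)=v_\ell\cdot p$, we see that \eqref{cond} means that each $v_\ell$ is cyclic for $S_\ell$, that is,
\be\label{disc}
\prod_\ell\det(v_\ell,S_\ell v_\ell,S_\ell^2v_\ell,\dots)\ne0.
\ee
Each $S_\ell$ then has simple spectrum, and there are exactly $m$ profiles up to phase factors. The aim of this section is:

\begin{proposition}\label{Ptrans}\sl
If \eqref{cond} holds, then $\lambda$ is regular. The constants in \eqref{sharp} are $\kappa|\A(H)|^2$, where $H$ runs over the profiles and $\kappa>0$ depends only on $\lambda$, $\E$ and the neck.
\end{proposition}

\begin{proof}
Let $\eps\to0_+$ and $\rho\to\lambda$ along a sequence, and let $u$ be normalized resonant states. It suffices to prove \eqref{sharp} along a subsequence, so we extract subsequences freely. Set
$$s_\eps:=\|u(\eps\,\cdot)\|_{B_{4r_1}}>0,\qquad d_\eps:=s_\eps e^{-\alpha_0L/\eps}.$$
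By Caccioppoli's inequality, $u(\eps\,\cdot)=\O(s_\eps)$ in $H^1(B_{3r_1})$.

\emph{Step 1: the neck.} In the straight part, put $t=x_1/\eps$ and write $u=\sum u_j(t)\varphi_j(x'/\eps)$. Then $u_j''=\theta_j^2u_j$, with $\theta_j=(\alpha_j^2-\eps^2\rho)^{1/2}=\alpha_j+\O(\eps^2)$ uniformly in $j$. We split $u=u^++u^-$, where
$$u^+:=\sum_j\tfrac12(u_j-u_j'/\theta_j)\varphi_j=\sum_ja_je^{-\theta_jt}\varphi_j$$
and $u^-$ contains the increasing exponentials. Call \emph{slice} a portion $\{t_0<t<t_0+1\}$ of the straight part. On the first slice, $u^+=\O(s_\eps)$ in the $H^1$ norm of the variables $x/\eps$. Hence, on every slice and in the same norm,
\be\label{uplus}
u^+=a_0e^{-\theta_0t}\varphi_0+\O(s_\eps e^{-\alpha_1t_0}),\qquad a_0=\O(s_\eps).
\ee
Note that $e^{-\theta_0t}=e^{-\alpha_0t}(1+\O(\eps))$. We may assume that $a_0/s_\eps\to a$.

Let $\chi_-(t)$ increase from $0$ to $1$ in the first slice, and let $\chi_+(t)$ do so in the last one. Define $w:=\chi_-u^-+\chi_+u^+$ in the straight part, $w:=0$ before it, and $w:=u$ beyond it. Lemma \ref{comp} and Poincar\'e's inequality give
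$$\|w\|_{H^1(B_{5R})}\le C\|\nabla u^-\|_{\rm first\ slice}+C\|\nabla u^+\|_{\rm last\ slice}.$$
The first term on the right is exponentially small compared with the norm of $\nabla u^-=\nabla w$ on the middle slice, and can be absorbed. With \eqref{uplus}, we obtain
\be\label{wb}
\|w\|_{H^1(B_{5R})}\le C\eps^{\frac n2-1}d_\eps,\qquad\|u\|_{H^1(B_{5R}\setminus\overline\C)}\le C\eps^{\frac n2-1}s_\eps.
\ee

\emph{Step 2: the exterior.} Let $J',\Sigma',Z'$ be the analogues of $J,\Sigma,Z$ at $M_0$. Thus $Z'$ behaves like $e^{-\alpha_0y_1}\varphi_0(y')$ as $y_1\to-\infty$ in the tube. By \eqref{wb}, $w(M_0+\eps y)/d_\eps$ has bounded energy on the rescaled ball, so it has a weak local limit in $\mathcal E(J')$. By \eqref{uplus}, $u(M_0+\eps y)/d_\eps$ then converges weakly in $H^1_{\rm loc}$ to a harmonic function on $J'$ which differs from $aZ'$ by an element of $\mathcal E(J')$. This limit is therefore $aZ'$. The traces on the rescaled mouth converge in $L^2$, by compactness.

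Let $K_\rho(x,\xi)$ be the outgoing Poisson kernel of $\E$. It is smooth for $x\in\E$, $\xi\in\partial\E$, and holomorphic in $\rho$ near $\lambda$. In $\E$ we have $u=\int_{\partial\E}K_\rho(\cdot,\xi)u(\xi)\,d\xi$, and only the mouth contributes. So
$$\eps^{1-n}d_\eps^{-1}u\longrightarrow a\Big(\int_{\Sigma'}Z'\Big)K_\lambda(\cdot,M_0)$$
in $C^1$ near $\{|x|=5R\}$. From \eqref{green} we deduce
\be\label{flux}
-\im\rho=(\kappa|a|^2+o(1))\,\eps^{2n-2}d_\eps^2,\qquad\kappa:=\Big(\int_{\Sigma'}Z'\Big)^2\Phi(K_\lambda(\cdot,M_0)).
\ee
If $\kappa$ were $0$, then $K_\lambda(\cdot,M_0)$ would vanish in $\E$, by Rellich's theorem and analyticity. Since its boundary value is a Dirac mass, $\kappa>0$.

\emph{Step 3: the cavity.} Set $q_i:=\int_\C ue_i$ and $u^\perp:=u-\sum q_ie_i$. Take $\zeta\in C_0^\infty(B_{2r_1})$ equal to $1$ on $B_{r_1}$. The function $\zeta(x/\eps)u$ is $\O(\eps^{n/2-1}s_\eps)$ in $H^1$. Hence $(1-\zeta(x/\eps))u\in H^1_0(\C)$ has an image under $\Delta+\rho$ of that size in $H^{-1}(\C)$. The resolvent of $P_\C$ is bounded near $\lambda$ on the orthogonal of the $e_i$, so with \eqref{wb} we get
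\be\label{perp}
\|u^\perp\|_{H^1(B_{5R})}\le C\eps^{\frac n2-1}s_\eps.
\ee
Thus $u^\perp(\eps\,\cdot)/s_\eps$ converges weakly in $H^1_{\rm loc}$ to an element of $\mathcal E(J)$. By the definition of $s_\eps$, the function $\sum q_ie_i(\eps\,\cdot)/s_\eps$ is then bounded in $L^2(B_{4r_1})$. The functions $\eps^{-\ell_i}e_i(\eps\,\cdot)$ have the linearly independent limits $H_i\mathbf 1_\Pi$. Therefore the numbers $p_i^\eps:=q_i\eps^{\ell_i}/s_\eps$ are bounded, and we may assume that $p_i^\eps\to p_i$.

Put $H:=\sum p_iH_i$. The limit of $u(\eps\,\cdot)/s_\eps$ is harmonic in $J$, so it equals $U_H$. It has norm $1$ in $L^2(B_{4r_1})$, so $H\ne0$. Comparing first modes in the tube gives $a=\A(H)$.

By Green's formula, $(\lambda-\rho)q_i$ is the integral over $\partial\C$ of $u$ times the inward normal derivative of $e_i$. After rescaling, this reads
\be\label{match}
(\lambda-\rho)\,p_i^\eps=\eps^{2\ell_i+n-2}\big(\Q(H,H_i)+o(1)\big).
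\ee
Let $\ell$ be the degree of $H$. Using an index with $\ell_i=\ell$ and $p_i\ne0$, we see that $(\lambda-\rho)\eps^{-2\ell-n+2}$ has a limit $\mu$. Then \eqref{match} implies \eqref{prof}. So $H=\vartheta H^*$, with $\vartheta>0$ and $H^*$ a profile of order $\ell$, and $\mu>0$.

For $\ell_i>\ell$, \eqref{match} now gives $p_i^\eps=\O(\eps^{2(\ell_i-\ell)})$. Hence $q_i=\O(s_\eps\eps^{1-\ell})$ whenever $\ell_i\ne\ell$, and by \eqref{perp},
$$1=\|u\|_{B_{5R}}=(\vartheta+o(1))\,s_\eps\eps^{-\ell}.$$
Since $a=\vartheta\A(H^*)$, formula \eqref{flux} becomes
$$-\im\rho=\big(\kappa|\A(H^*)|^2+o(1)\big)\,\eps^{2\ell+2n-2}e^{-2\alpha_0L/\eps}.$$
By \eqref{cond}, the constant is not zero.
\end{proof}

If $m=\ell_1=1$, then $\partial_\nu H_1$ is a non-zero constant, and \eqref{cond} follows from Lemma \ref{LZ}. This proves Theorem \ref{th1}(iv).

Condition \eqref{cond} was used only in the last line of the proof. In particular, for small $\eps$, a resonant state is never orthogonal to all the $e_i$. In the situation of Remark \ref{sym}, the even part of $u$ must therefore vanish. Then $a_0=0$, and Step 1 holds with $\alpha_1$ in place of $\alpha_0$ in $d_\eps$. Since $s_\eps\le\eps^{-n/2}$, the bound stated there follows from \eqref{wb}, \eqref{out} and \eqref{green}.

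\section{The junction in dimension two}

Here we prove parts (i) and (ii) of Theorem \ref{th1}. We use a complex coordinate $z$ in which $\Pi$ is the upper half-plane, $\Sigma=D/\sin\beta$, and the neck leaves in the direction $e^{-i\beta}$. Each $H_i$ is a multiple of $Y_{\ell_i}$, where $Y_\ell:=\im z^\ell$. In particular, the $\ell_i$ are distinct.

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
We have $\Sigma=(-d',d')$, and by symmetry we may assume $\beta<\pi/2$. Then $J_-:=J\cap\{\re z<0\}$ consists of a quadrant and of the triangle with vertices $-d'$, $0$, $-id'\tan\beta$. The mirror image of this triangle in the imaginary axis has its vertices in the closure of the strip $\R\times D$. By convexity, the mirror image of $J_-$ lies in $J$.

The function $V(z):=Z(-\overline z)-Z(z)$ is thus harmonic in $J_-$, with finite energy. It is non-negative on $\partial J_-$, and positive on the open slanted side. By the maximum principle, applied as in Lemma \ref{LZ}, $V>0$. Hence $Z(s)>Z(-s)>0$ for $0<s<d'$, and
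$$2\alpha_0\A(Y_\ell)=\ell\int_0^{d'}\big(Z(s)+(-1)^{\ell-1}Z(-s)\big)s^{\ell-1}ds>0$$
for every $\ell\ge1$. So \eqref{cond} holds at each simple eigenvalue.
\end{proof}

Part (i) follows from Proposition \ref{Ptrans} and the next statement, in which the cavity does not appear.

\begin{proposition}\label{Pplane}\sl
Fix $D$. For all $\beta$ outside a countable set, the following holds for all $j\ge1$ and all integers $1\le\ell_1<\dots<\ell_j$. If a linear combination $H$ of $Y_{\ell_1},\dots,Y_{\ell_j}$ satisfies $\A(H)=0$ and $\Q(H,Y_{\ell_i})=0$ for $i<j$, then $H=0$.
\end{proposition}

\begin{proof}
It is enough to treat one $j$-tuple. Put $\gamma:=\beta/\pi$. The two corners of $J$ have angles $\pi(1+\gamma)$ and $\pi(2-\gamma)$. Let $f$ map the upper half-plane conformally onto $J$, sending $0$ to the end of the neck and $\infty$ to the infinity of $\Pi$. Since $f$ is real on the real axis near $\infty$, the expansion of $f'$ there has no term in $1/w$. After dilations of $w$ and of $J$, which do not affect the statement, the Schwarz--Christoffel formula therefore reads
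$$f'(w)=\frac{(w+1-\gamma)^\gamma(w-\gamma)^{1-\gamma}}{w}.$$
Near infinity,
\be\label{laurent}
f(w)=w+b+\sum_{k\ge1}b_k(\gamma)w^{-k},
\ee
where the $b_k$ are real polynomials, and the real constant $b=b(\gamma)$ is fixed by the position of the origin in $\Sigma$.

\emph{Step 1: reduction to a polynomial.} Let $F_\ell$ be the Faber polynomial of $f$, that is, the polynomial part of $f^\ell$. The function $\im F_\ell\circ f^{-1}$ is harmonic in $J$ and vanishes on $\partial J$. It differs from $Y_\ell\mathbf 1_\Pi$ by a function of finite energy, so it is $U_{Y_\ell}$. In the neck $|w|=\O(e^{-\alpha_0y_1})$, and $U_{Y_\ell}-F_\ell'(0)U_{Y_1}=\O(|w|^2)$. Hence
\be\label{AF}
\A(Y_\ell)=F_\ell'(0)\,\A(Y_1),\qquad\A(Y_1)>0.
\ee
The restriction of $F_\ell\circ f^{-1}$ to $\Pi$ extends by reflection to $\mathbb C\setminus\overline\Sigma$, with jump $2iW_{Y_\ell}$ across $\Sigma$. Integrating over large circles, we find
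\be\label{QF}
\Q(Y_\ell,Y_k)=-\frac1{2i}\oint F_\ell\circ f^{-1}\,d(z^k)=\pi g_{k\ell},\qquad g_{k\ell}:=\frac1{2\pi i}\oint f^kF_\ell'\,dw.
\ee
Regard now $b$ as an independent variable in \eqref{laurent}. Then $g_{k\ell}$ and $F'_\ell(0)$ are polynomials in $(\gamma,b)$. Let $\mathcal D(\gamma,b)$ be the $j\times j$ determinant with rows $(g_{\ell_i\ell_r})_{r\le j}$ for $i<j$, and last row $(F'_{\ell_r}(0))_{r\le j}$. By \eqref{AF}--\eqref{QF}, we must show that $\mathcal D(\gamma,b(\gamma))$ has at most countably many zeros in $(0,1)$.

\emph{Step 2: $\mathcal D$ is not the zero polynomial.} Take $b=1$ and let $\gamma\to0$. We have $f'=1+\gamma\big(\ln(1+\frac1w)-\frac1w\big)+\O(\gamma^2)$, so for large $w$,
$$f(w)=w+1+\gamma\int_{-1}^0\frac{1+s}{w-s}\,ds+\O(\gamma^2).$$
It follows that $F_\ell'(0)=\ell+\O(\gamma)$ and
$$g_{k\ell}=\gamma k\ell\int_{-1}^0(1+s)^{k+\ell-1}ds+\O(\gamma^2)=\frac{\gamma k\ell}{k+\ell}+\O(\gamma^2).$$
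If the coefficient of $\gamma^{j-1}$ in $\mathcal D(\gamma,1)$ were zero, there would be numbers $\xi_r$, not all zero, with $\sum\xi_r=0$ and $\sum_r\xi_r/(\ell_i+\ell_r)=0$ for $i<j$. The non-zero rational function $\sum\xi_r/(x+\ell_r)$ would then have $j-1$ zeros and a numerator of degree at most $j-2$. This is impossible.

\emph{Step 3: $b(\gamma)$ is not algebraic.} The width of the neck is $\pi$ times the modulus of the residue of $f'$ at $0$. So $\Sigma$ has length $\pi(1-\gamma)^\gamma\gamma^{1-\gamma}/\sin\pi\gamma$. Its left end is $f(\gamma-1)=-\sigma|\Sigma|$, where $\sigma:=|\inf D|/|D|\in(0,1)$ does not depend on $\gamma$. Integrating $f'-1$ from $-\infty$ to $\gamma-1$, with $w=(\gamma-1)/s$, we obtain
\begin{multline*}
b(\gamma)=1-\gamma-\sigma\,\frac{\pi(1-\gamma)^\gamma\gamma^{1-\gamma}}{\sin\pi\gamma}\\
-(1-\gamma)\int_0^1\Big[(1-s)^\gamma\Big(1+\frac{\gamma s}{1-\gamma}\Big)^{1-\gamma}-1\Big]\frac{ds}{s^2}.
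\end{multline*}
The bracket is $\O(s^2)$, so the integral is analytic in $\gamma\in(-1,1)$, and it vanishes at $\gamma=0$. Thus $b$ is analytic on $(0,1)$, and
$$b(\gamma)=1-\sigma+\sigma\gamma\ln\gamma+\O(\gamma)\qquad(\gamma\to0_+).$$
An algebraic function has a Puiseux expansion at $0$, so it cannot behave in this way. By Step 2, the analytic function $\mathcal D(\gamma,b(\gamma))$ is not identically zero, and its zeros are isolated.
\end{proof}

\section{Completion of the proof of Theorem \ref{th1}}

Let $n\ge3$. Near any $D$, the space of sections is identified with an open subset of $C^\infty(\partial D)$, so it is a Baire space. Since $P_\C$ has countably many eigenvalues, part (iii) is a consequence of Proposition \ref{Ptrans} and of:

\begin{proposition}\label{Pgen}\sl
For a fixed eigenvalue $\lambda$, the set of sections for which \eqref{cond} holds is open and dense.
\end{proposition}

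Let $\mathcal H$ be the real span of the $H_i$. It does not depend on $D$. Condition \eqref{cond} makes sense for any positive definite form $\Q$ and any linear form $\A$ on $\mathcal H$. It is open by \eqref{disc}, and it is unchanged when $\Q$ and $\A$ are multiplied by positive constants.

\begin{lemma}\label{points}\sl
There are distinct points $z_1,\dots,z_N\in\partial\Pi$ and weights $\omega_j>0$, with $\omega_1>\omega_j$ for $j\ge2$, such that
$$\Q^0(H,H'):=\sum_j\omega_j\,\partial_\nu H(z_j)\,\partial_\nu H'(z_j)$$
is positive definite on $\mathcal H$ and satisfies \eqref{cond} with $\A^0(H):=\partial_\nu H(z_1)$.
\end{lemma}

\begin{proof}[Proof of the lemma]
The map $H\mapsto\partial_\nu H|_{\partial\Pi}$ is injective on $\mathcal H$, so some finite sums of this type are positive definite. Choose one of them, $\Q'$, for which the total number of distinct eigenvalues of the matrices $S_\ell$, counted separately for each $\ell$, is maximal.

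Suppose that some $S_\ell$ has a multiple eigenvalue. Take a corresponding real profile, and a new point $z$ at which its normal derivative is not zero. Add to $\Q'$ a term at $z$ with weight $\omega$. The derivative of $S_\ell$ at $\omega=0$ is the quadratic form $p\mapsto(\partial_\nu H(z))^2$, where $H$ is the polynomial determined by $p$. This form has rank one on the eigenspace. So the eigenvalue splits for small $\omega>0$, against maximality.

Hence $\Q'$ has finitely many profiles up to phase. Choose a new point $z_1$ at which none of their normal derivatives vanishes, and form $\Q^0$ by adding a term at $z_1$ with a large weight. A profile of $\Q^0$ with $\partial_\nu H(z_1)=0$ would also satisfy \eqref{prof} for $\Q'$, which is excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pgen}]
We write $\Q_D,\A_D$ to show the dependence on $D$. Their definitions and Lemma \ref{LZ} apply to any smooth bounded open set $D$ whose first eigenvalue is simple.

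\emph{Step 1: a union of balls.} For small $\delta>0$, let $D^\delta$ be the union of the balls with centres $z_j'$ and radii $\delta\omega_j^{1/n}$. Their closures are disjoint, and the first eigenvalue is simple, with $\varphi_0$ carried by the first ball. After a dilation by $1/\delta$, the junction has $N$ tubes of fixed radii whose mutual distances tend to infinity.

The function $\delta^{-1}W_H(\delta y)$ solves \eqref{WH} there, with a datum that tends to the constant $\partial_\nu H(z_j)$ on the $j$-th mouth. Its energy is bounded, because the trace on each mouth is controlled by the energy nearby. By uniqueness, in coordinates centred at the $j$-th mouth, it converges weakly in $H^1_{\rm loc}$ to the solution for one tube with that constant datum. For one tube of radius $r$ and datum $1$, the energy is $cr^n$ with $c>0$. Hence $\delta^{-n}\Q_{D^\delta}\to c\Q^0$.

The same reasoning applies to $Z-G$ on the dilated junction, with the origin moved to the first mouth (this multiplies $Z$ by a positive constant). Near the first mouth $Z$ tends to the positive one-tube solution, and near the others it tends to $0$. By \eqref{AZ}, a positive multiple of $\A_{D^\delta}$ tends to $\A^0$. By Lemma \ref{points}, we can fix $\delta$ such that $D^\circ:=D^\delta$ satisfies \eqref{cond}.

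\emph{Step 2: a domain isotopic to $D$.} Let $D$ be any section, and let $\mathcal U$ be an open ball containing $\overline D\cup\overline{D^\circ}$. Fill $\mathcal U\setminus\overline{D^\circ}$, up to measure $1/k$, with finitely many disjoint closed balls. Since $n-1\ge2$, any finite family of disjoint closed balls in $\mathcal U$ can be carried onto any other with the same number of members by an isotopy with compact support in $\mathcal U$: one shrinks, moves and expands them. We carry small balls inside $D$ onto the balls of $\overline{D^\circ}$, and small balls outside $\overline D$ onto the filling balls. The image $D_k$ of $D$ satisfies
$$D^\circ\subset D_k\subset\mathcal U,\qquad|D_k\setminus D^\circ|\le1/k.$$
Weak $H^1$ limits of functions vanishing outside $D_k$ vanish almost everywhere outside $D^\circ$. Hence $\alpha_0$ and $\varphi_0$ converge to those of $D^\circ$. In the same way, the $W_H$ have bounded energy, and their weak limits belong to the energy space of $D^\circ$ and solve \eqref{WH} there. By compactness of traces, $\Q_{D_k}\to\Q_{D^\circ}$ and $\A_{D_k}\to\A_{D^\circ}$. We fix $k$ such that $D_k$ satisfies \eqref{cond}.

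\emph{Step 3: analytic continuation.} Let $(\Psi_s)_{0\le s\le1}$ be the isotopy from $D$ to $D_k$. Replace it by a Bernstein polynomial in $s$ of high degree. This keeps the end points and is uniformly $C^1$-close, so the $\Psi_s$ remain diffeomorphisms. Lift $\Psi_s$ to the map of $\R^n$ which acts by $\Psi_s$ on $y'$ and preserves $\nu\cdot y$. It sends $J$ onto the junction of $\Psi_s(D)$, with bounded differential and inverse differential.

After pulling back, the simple eigenvalue $\alpha_0^2$ and $\varphi_0\in H^1_0(D)$ depend analytically on $s$ \cite{Ka}. The problems defining $W_H$ and $Z-G$ become coercive problems on the fixed space $\mathcal E(J)$, with coefficients and data analytic in $s$. By \eqref{AZ}, the left-hand side of \eqref{disc} is therefore analytic in $s\in[0,1]$. It is not zero at $s=1$, so it is not zero for all small $s>0$. This proves density. The same change of variables shows that $\Q_D$ and $\A_D$ are continuous in $D$, which proves openness.
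\end{proof}

\section{Estimate from the cavity to the exterior}

From now on the energy is no longer bounded. We set
$$k:=1+\sqrt{\re\rho},\qquad\Gamma:=\{4R<|x|<5R\},\qquad\Gamma':=\{2R<|x|<3R\},$$
and all constants are independent of $\eps$ and $\rho$. This section is devoted to:

\begin{proposition}\label{Pprop}\sl
There exist $C,\eps_1>0$ such that, if $\eps<\eps_1$ and $\rho$ is a resonance with $\re\rho>0$ and $|\im\rho|\le1$, its normalized resonant states satisfy
$$\|u\|_\Gamma\ge e^{-Ck/\eps},\qquad\|u\|_{\Gamma'}\le e^{Ck}\|u\|_\Gamma.$$
\end{proposition}

We first prove a Carleman inequality which requires no regularity of the boundary, and whose constant does not depend on the length of the domain. In it, $M$ is a Riemannian manifold of dimension $n$, and gradients, Laplacians and norms refer to its metric.

\begin{lemma}\label{Carl}\sl
Let $O\subset M$ be open, and let $\psi$ be a smooth real function on $M$ such that the forward trajectories of $\nabla\psi$ issued from $O$ remain in $O$. Let $\eta>0$ be smooth on an interval $I\supset\psi(M)\cup\{0\}$, and let $V$ be a smooth complex function. Assume that, for some $A,k\ge1$,
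\begin{gather*}
\eta\le A,\qquad|\eta'|\le\eta,\qquad\textstyle\int_I\eta\le A,\\
A^{-1}\le|\nabla\psi|\le A,\qquad|\nabla^2\psi|+|\nabla\Delta\psi|\le A\eta(\psi),\\
|\re V|\le Ak^2,\qquad|\nabla\re V|\le Ak^2\eta(\psi),\qquad|\im V|\le A\eta(\psi).
\end{gather*}
There are $C=C(A,n)$ and a function $h$, depending only on $A,n,\eta$, with $h(0)=0$ and $1\le h'\le C$, such that
$$\big\|\sqrt{\eta(\psi)}\,e^{\tau h(\psi)}v\big\|_O\le\big\|e^{\tau h(\psi)}(\Delta+V)v\big\|_O$$
for all $\tau\ge Ck$ and all $v\in H^1_0(O)$ with compact support in $M$ and $\Delta v\in L^2(O)$.
\end{lemma}

\begin{proof}
Let $h'(t)=\exp(K\int_0^t\eta+KA)$, with $K$ to be chosen. Put $\phi:=\tau h(\psi)$, $s:=\tau h'(\psi)\ge\tau$ and $w:=e^\phi v$, and write $\eta$ for $\eta(\psi)$. Then
$$\nabla\phi=s\nabla\psi,\qquad\nabla^2\phi=s(K\eta\,d\psi\otimes d\psi+\nabla^2\psi),\qquad|\nabla\Delta\phi|\le C_Ks\eta.$$
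We have $e^\phi(\Delta+\re V)v=Sw-Tw$, where
$$S:=\Delta+|\nabla\phi|^2+\re V,\qquad T:=2\nabla\phi\cdot\nabla+\Delta\phi.$$

Let $w_t$ be $w$ transported by the flow of $\nabla\phi$ for a small time $t>0$. By assumption $w_t\in H^1_0(O)$, so
$$\|\nabla w_t\|^2-\|\nabla w\|^2\ge-2\re\int_O\Delta w\,\overline{(w_t-w)}.$$
Divide by $t$ and let $t\to0_+$, changing variables on the left. This gives the Rellich inequality
$$-2\re\int_O\Delta w\,\nabla\phi\cdot\nabla\overline w\ge\int_O2\nabla^2\phi(\nabla w,\nabla\overline w)-\Delta\phi\,|\nabla w|^2.$$
The other terms of $\langle Sw,Tw\rangle$ can be integrated by parts in $H^1_0(O)$. We find
\begin{multline*}
-2\re\langle Sw,Tw\rangle\ge\int_O4\nabla^2\phi(\nabla w,\nabla\overline w)+2\re(\overline w\,\nabla\Delta\phi\cdot\nabla w)\\
+\int_O\big(4\nabla^2\phi(\nabla\phi,\nabla\phi)+2\nabla\phi\cdot\nabla\re V\big)|w|^2.
\end{multline*}
Set $X:=\int\eta s^3|w|^2$ and $Y:=\int\eta s|\nabla w|^2$, and let $C_1$ denote constants depending only on $A$ and $n$. If $\tau/k$ is large in terms of $K$, the right-hand side is at least $(4KA^{-4}-C_1)X-C_1Y$. Under the same condition, the scalar product of $Sw$ with $\eta sw$ gives $Y\le C_1X+C_1\tau^{-1}\|Sw\|^2$. Choosing first $K$ and then $\tau/k$ large, we obtain
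$$\|Sw-Tw\|^2\ge X\ge\tau^3\int\eta|w|^2.$$
The contribution of $\im V$ is absorbed for large $\tau$.
\end{proof}

Next we adapt the interpolation inequalities of \cite{LR} to a union of two smooth domains. Let $\W\subset\R^n$ be open, and for $\eps\ge0$ let
$$O_\eps=\{f_1^\eps>0\}\cup\{f_2^\eps>0\}\subset\W,$$
where the $f_j^\eps$ are smooth on $\W$ and tend to $f_j^0$ in $C^1_{\rm loc}$. We assume that $O_0$ is connected, that $|\nabla f_j^0|=1$ where $f_j^0=0$, and that $\nabla f_1^0+\nabla f_2^0\ne0$ at the common zeros. A smooth domain corresponds to $f_1^\eps=f_2^\eps$.

\begin{lemma}\label{local}\sl
Let $K\subset\W$ be compact, let $\omega$ be a ball with closure in $O_0$, and let $a>0$. There is $C$ such that, for $\eps$ small enough and all $k\ge1$,
\be\label{interp}
\|u\|_K\le e^{-ak}\|u\|_\W+e^{Ck}\|u\|_\omega
\ee
whenever $u\in H^1(\W)$ vanishes outside $O_\eps$ and solves $(\Delta+\mu)u=0$ in $O_\eps$, with $|\re\mu|\le k^2$ and $|\im\mu|\le1$.
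\end{lemma}

\begin{proof}
Call a point \emph{good} if it has a neighbourhood for which \eqref{interp} holds for every $a$. Then \eqref{interp} holds for compact sets of good points, and we must show that all points are good. This is clear on $\omega$ and outside $\overline{O_0}$.

Let $F$ be smooth near $x_0$, with $F(x_0)=0$ and $\nabla F(x_0)\ne0$. Suppose that, near $x_0$, the points of $\{F>0\}$ are good and the gradient flow of $\psi:=F-|x-x_0|^2$ preserves $O_\eps$ for small $\eps$. We claim that $x_0$ is good. For small $r$, the compact set
$$K':=\{r\le|x-x_0|\le2r,\ \psi\ge-r^2/2\}$$
lies in $\{F>0\}$. Apply Lemma \ref{Carl}, with $\eta=1$, to $\chi u$, where $\chi$ is supported in $\{|x-x_0|<2r\}$ and equals $1$ near $\{|x-x_0|\le r\}$. With Caccioppoli's inequality, we get
$$\|e^{\tau h(\psi)}\chi u\|\le Ck\big(e^{-\tau r^2/4}\|u\|_\W+e^{C\tau}\|u\|_{K'}\big).$$
Near $x_0$ we have $h(\psi)>-r^2/8$. Taking for $\tau$ a large multiple of $k$, and then using \eqref{interp} for $K'$ with a larger $a$, we obtain the claim.

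If some point of $O_0$ were not good, by connectedness there would be a ball $\{|x-x_*|<d\}$ of good points whose boundary contains a point $x_0\in O_0$ that is not good. The claim with $F=d^2-|x-x_*|^2$ excludes this.

Finally, if $x_0\in\W\cap\partial O_0$, let $F$ be the sum of those $f_j^0$ that vanish at $x_0$. Then $\{F>0\}\subset O_0$. Near $x_0$ and for small $\eps$, we have $\nabla\psi\cdot\nabla f_j^\eps>0$ for these $j$, while the remaining $f_j^\eps$, if any, is negative. So the claim applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pprop}]
We write $X\lesssim Y$ for $X\le e^{Ck}Y$. For a small fixed $r_0\in(0,1)$, consider the following three regions, each with a scale $\sigma$ and a coordinate $t\in(0,T_i)$:
$$
\begin{array}{lll}
\T_1:=\C\cap\{r_1\eps<|x|<r_0\},&\sigma=|x|,&t=\ln(r_0/\sigma);\\
\T_2:=(r_1\eps,L-r_1\eps)\times\eps D,&\sigma=\eps,&t=x_1/\eps-r_1;\\
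\T_3:=\E\cap\{r_1\eps<|x-M_0|<r_0\},&\sigma=|x-M_0|,&t=\ln(\sigma/(r_1\eps)).
\end{array}
$$
We have $T_1+T_2+T_3=\O(1/\eps)$. The hypersurface $\T_i\cap\{t=s\}$ cuts $\Omega_\eps$ in two. Let $N_i(s)$ be the $L^2$ norm of $u$ over the intersection of $B_{5R}$ with the unbounded part.

\emph{Step 1: inside a region.} We claim that
\be\label{doubling}
N_i(0)\lesssim N_i(3)\quad\Longrightarrow\quad N_i(s)\lesssim N_i(s+1)\quad\text{uniformly for }0\le s\le T_i-2.
\ee
This is clear for $s\le2$. For $s>2$, put $T:=s+2$. We apply Lemma \ref{Carl} on $\{0<t<T\}$, with the metric $\sigma^{-2}dx^2$ and
$$\eta(t):=T^{-1}+e^{-t}+e^{t-T},\qquad I=(-1,T+1).$$
The metric is a product, in which $|\nabla t|=1$ and $\nabla^2t=0$. The operator $\sigma^{(n+2)/2}(\Delta+\rho)\sigma^{-(n-2)/2}$ is the Laplacian of this metric plus a potential $V$. Here $V=\rho\sigma^2$ on $\T_2$, and $V=\rho\sigma^2-(n-2)^2/4$ on $\T_1$ and $\T_3$. In all three cases $\sigma\le C\eta(t)$.

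On $\T_2$ we take $\psi=t$. On $\T_1$ we take $\psi=t+B\,\nu\cdot x$. The inward normal $\nu(x)$ of $\partial\C$ satisfies $\nu(x)\cdot x=\O(|x|^2)$. So $\nabla\psi$ points into $\C$ if $B$ is large and then $r_0$ is small. We also require $Br_0\le1/8$. On $\T_3$ we make the same choice, with $x-M_0$ and the inward normal of $\E$. In the new metric, $\psi-t$ and its derivatives are $\O(\sigma)$, and $|\psi-t|$ and $|\nabla(\psi-t)|$ are at most $1/8$. Thus the hypotheses of Lemma \ref{Carl} hold with $A$ independent of $T$, $\eps$ and $\rho$.

Let $\chi(t)$ be a cut-off supported in $(0,T)$ and equal to $1$ near $[1,T-1]$, with fixed profiles at both ends. Let $\varpi:=\sigma^{-1}e^{\tau h(\psi)}$, and let $\varpi_0,\varpi_1$ be its suprema on $\{0<t<1\}$ and $\{0<t<T\}$. We use the lemma with $v=\sigma^{(n-2)/2}\chi u$. Returning to Euclidean norms and using Caccioppoli's inequality, we obtain
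\be\label{corr}
\mathcal I:=\|\sqrt{\eta(\psi)}\,\varpi\chi u\|_{\T_i}\le Ck\big(\varpi_0N_i(0)+\varpi_1N_i(T-1)\big).
\ee
Since $h'\ge1$ and $\eta(t)\ge e^{-t}$, we have $\sqrt{\eta(\psi)}\,\varpi\ge e^{\tau/2}\varpi_0$ on $\{t\ge2\}$ for large $\tau$. The hypothesis of \eqref{doubling} then gives, with $a$ independent of $\tau$,
$$\varpi_0N_i(0)\le e^{ak}\varpi_0N_i(2)\le e^{ak}\big(e^{-\tau/2}\mathcal I+\varpi_1N_i(T-1)\big).$$
We take for $\tau$ a large fixed multiple of $k$, and \eqref{corr} yields $\mathcal I\lesssim\varpi_1N_i(T-1)$. On $\{T-2<t<T-1\}$ we have $\sqrt{\eta(\psi)}\,\varpi\ge e^{-C\tau}\varpi_1$, because $h'\le C$ and $\eta(t)\ge e^{t-T}$. Hence $N_i(T-2)\lesssim N_i(T-1)$, which proves \eqref{doubling}.

\emph{Step 2: between the regions.} Lemma \ref{local} gives, for every $a>0$ and some $C=C(a)$,
\begin{align}
1&\le e^{-ak}+e^{Ck}N_1(3),\label{j0}\\
N_i(T_i-1)&\le e^{-ak}N_i(T_i-2)+e^{Ck}N_{i+1}(3)\qquad(i=1,2),\label{j1}\\
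N_3(T_3-1)&\le e^{-ak}N_3(T_3-2)+e^{Ck}\|u\|_\Gamma.\label{j2}
\end{align}
For \eqref{j0}, we apply it to $u|_\C$ with $\W=\{|x|>e^{-4}r_0\}$ and $K=\overline\C\cap\{|x|\ge e^{-3}r_0\}$. For \eqref{j1} with $i=1$, we use the variable $y=x/\eps$, with $\W=B_{e^2r_1}$ and $K=\overline B_{er_1}$. For $i=2$, we use $y=(x-M_0)/\eps$, with
$$\W=B_{e^4r_1}\setminus\big((-\infty,-r_1-2]\times\overline D\big),\qquad K=\overline B_{e^3r_1}\setminus\big((-\infty,-r_1-1)\times D'\big),$$
where $D'$ is a small open neighbourhood of $\overline D$. In the last two cases $O_\eps$ is the union of $\R\times D$ and of a domain converging to a half-space, and the condition on the gradients follows from \eqref{hyp2}. In all three cases, $\omega$ is taken in the part $\{3<t<4\}$ of the next region. For \eqref{j2}, we apply the lemma to $u|_\E$, with $\omega\subset\Gamma$ and
$$\W=B_{5R}\cap\{|x-M_0|>e^{-2}r_0\},\qquad K=\overline B_{4R}\cap\{|x-M_0|\ge e^{-1}r_0\}.$$

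\emph{Step 3: conclusion.} By \eqref{j0}, $N_1(0)\le1\lesssim N_1(3)$. If $N_i(0)\lesssim N_i(3)$, then \eqref{doubling} gives $N_i(T_i-2)\lesssim N_i(T_i-1)$. Choosing $a$ large in \eqref{j1}, we deduce
$$N_{i+1}(0)\le N_i(T_i-1)\lesssim N_{i+1}(3).$$
So the conclusion of \eqref{doubling} holds in the three regions. In the same way, \eqref{j2} gives $N_3(T_3-1)\lesssim\|u\|_\Gamma$, which implies the second estimate of the proposition. The first one follows by chaining these $\O(1/\eps)$ inequalities.
\end{proof}

\section{Completion of the proof of Theorem \ref{th2}}

It remains to compare $\|u\|_\Gamma$ with the flux. As in \cite{Bu,MN2}, this is done by separation of variables.

\begin{lemma}\label{far}\sl
For every $a>0$ there is $C$ such that, if $\re\rho\ge\lambda_*$, a normalized resonant state satisfies
$$\|u\|_\Gamma\le e^{-ak}\|u\|_{\Gamma'}+e^{Ck}|\im\rho|^{1/2}.$$
\end{lemma}

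\begin{proof}
We may assume that $|\im\rho|$ is smaller than a fixed constant. Put $\lambda:=\re\rho$ and $v:=\mathcal R_0(\lambda)[\Delta,\chi_0]u$. The cut-off free resolvent is $\O(k)$ from $L^2$ to $H^2$ on a disc of fixed radius about $\lambda$. By \eqref{out} and Cauchy's inequality, $u-v=\O(k^2|\im\rho|)$ in $H^2(B_{5R}\setminus B_{2R})$. By \eqref{green}, $\Phi(v)=\O(k^4|\im\rho|)$. So it suffices to show that
\be\label{farv}
\|v\|_\Gamma\le e^{-ak}\|v\|_{\Gamma'}+e^{Ck}\Phi(v)^{1/2}.
\ee
For $r\ge2R$, the coefficients of $r^{(n-1)/2}v$ in an orthonormal basis of spherical harmonics have the form $c\,y(r)$, where
$$y''=(qr^{-2}-\lambda)y,\qquad y\sim e^{i\sqrt\lambda r}\quad(r\to\infty),$$
and $q\ge-1/4$ depends on the degree. We have $\Phi(v)=\sqrt\lambda\sum|c|^2$. Let $b$ be a large constant.

If $q\le b^2k^2$, Gronwall's lemma for $|y|^2+|y'|^2/\lambda$ gives
$$|y(r)|^2\le2\exp\big(|q|/(r\sqrt\lambda)\big)\le e^{Ck}.$$
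If $q>b^2k^2$, then $|y|$ is non-increasing, by Nicholson's formula for Hankel functions \cite[\S13.74]{Wa}. Moreover $y$ does not vanish, and for $r\le5R$,
$$|y|''\ge(qr^{-2}-\lambda)|y|\ge\big(bk/(10R)\big)^2|y|.$$
Hence $|y(r)|\ge\cosh(bk/5)\,|y(r+2R)|$ for $2R\le r\le3R$. Summing over the harmonics, with $b$ large in terms of $a$, we get \eqref{farv}.
\end{proof}

We choose $a$ larger than the constant of Proposition \ref{Pprop}. Then Lemma \ref{far} gives, for all resonances with $\re\rho\ge\lambda_*$,
\be\label{univ}
|\im\rho|\ge e^{-Ck/\eps}.
\ee
Fix $\lambda'$ strictly between the first two eigenvalues of $P_\C$. If $\re\rho\ge\lambda'$, then $k\le C\sqrt{\re\rho-\lambda_0}$, and \eqref{univ} implies the bound of Theorem \ref{th2}. If that bound failed in the range $\lambda_*\le\re\rho\le\lambda'$, there would be resonances in this range with $\im\rho=o(\eps^{2n}e^{-2\alpha_0L/\eps})$ along a sequence $\eps\to0_+$. By Lemma \ref{comp} they would tend to $\lambda_0$, and this contradicts Theorem \ref{th1}(iv). Theorem \ref{th2} is proved.

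\section{Resonators of revolution}

We finally prove Theorem \ref{th3}, by the quasimode method of Tang and Zworski \cite{TZ}. Let $\mathcal R(z)$ be the continuation of $\chi_0(P_\eps-z)^{-1}\chi_0$. We need a rough form of their a priori bound. Since our obstacle varies, we recall the argument.

\begin{lemma}\label{apriori}\sl
There are $N,E_0$, independent of $\eps$, with the following property. If $E\ge E_0$, $0<g<1/10$, and $\mathcal R$ has no pole in $\{|z-E|\le3g\}$, then
$$\ln\|\mathcal R(z)\|\le E^N\ln(1/g)\qquad\text{for }|z-E|\le2g.$$
\end{lemma}

\begin{proof}
The value of $N$ may increase from line to line. Take $\chi_1,\chi_2,\chi_3\in C_0^\infty(B_{2R})$, with $\chi_{j+1}=1$ near the support of $\chi_j$ for $j=0,1,2$. Put $z_0:=E+iE/2$ and
$$Q(z):=(1-\chi_0)\mathcal R_0(z)(1-\chi_1)\chi_3+\chi_2(P_\eps-z_0)^{-1}\chi_1.$$
Then $(P_\eps-z)Q(z)=\chi_3(I+K(z))$, where
$$K(z)=[\Delta,\chi_0]\mathcal R_0(z)(1-\chi_1)\chi_3+\big((z_0-z)\chi_2-[\Delta,\chi_2]\big)(P_\eps-z_0)^{-1}\chi_1,$$
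and $\mathcal R=\chi_0Q(I+K)^{-1}\chi_0$. Uniformly in $\eps$, we have $\|K(z_0)\|=\O(E^{-1/2})$. On the disc $|z-z_0|\le E/2+1$, the operator $K(z)$ maps $L^2$ to $H^1_0(B_{2R})$ with norm at most $E^N$. Its Schatten norm of order $n+1$ thus obeys a bound of the same type. The regularized determinant $d:=\det_{n+1}(I+K)$ therefore satisfies (see \cite[XI.9]{DS})
$$|d(z)|+\|d(z)(I+K(z))^{-1}\|\le e^{E^N},\qquad|d(z_0)|\ge e^{-E^N}.$$
By Jensen's formula, $d$ has at most $E^N$ zeros in $|z-z_0|\le E/2+3/4$. So some circle $|z-E|=r$, with $2g\le r\le3g$, stays at distance at least $gE^{-N}$ from them. Dividing by the Blaschke product of these zeros and using Harnack's inequality, we find $\ln|d|\ge-E^N\ln(1/g)$ on that circle. This gives the bound on the circle, and the maximum principle gives it inside.
\end{proof}

For an integer $m\ge1$, consider the functions of the form $e^{im\theta}$ times an invariant function, where $\theta$ is the polar angle in the $(x_2,x_3)$-plane. They satisfy
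\be\label{centri}
|\nabla v|^2\ge\frac{m^2}{x_2^2+x_3^2}|v|^2.
\ee
Let $E$ be the lowest Dirichlet eigenvalue in this class on $\C\cup((-\eps_0,3L/4)\times\eps D)$, with normalized eigenfunction $v$. By \eqref{centri}, and by using a fixed invariant test function supported in $\C\setminus\{x_2=x_3=0\}$, we have
$$m^2/R^2\le E\le Cm^2.$$
Let $\Theta:=m(x_1-L/4)_+/(r_1\eps)$ in the neck, and $\Theta:=0$ in $\C$. Agmon's identity reads
$$\int|\nabla(e^\Theta v)|^2=\int(E+|\nabla\Theta|^2)e^{2\Theta}|v|^2.$$
Where $\Theta>0$, the coefficient in \eqref{centri} is at least $4|\nabla\Theta|^2$, which exceeds $2E+|\nabla\Theta|^2$ for $\eps<\eps_1$. It follows that $\|e^\Theta v\|^2\le2$ and $\|\nabla(e^\Theta v)\|\le Cm/\eps$. We cut $v$ off in the neck between $x_1=L/2$ and $x_1=2L/3$. This gives a normalized $\tilde v$ in the domain of $P_\eps$, supported in $B_R$, with
$$\|(P_\eps-E)\tilde v\|\le\delta:=e^{-c_0m/\eps},$$
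where $c_0>0$ and $\eps_1$ are independent of $m$.

Suppose that there is no resonance in $\{|z-E|\le3\delta^{1/4}\}$. Then $\tilde v=\mathcal R(E)(P_\eps-E)\tilde v$, so $\|\mathcal R(E)\|\ge1/\delta$. Consider the lower half of the disc with centre $E+i\delta^{1/2}$ and radius $\delta^{1/4}$. On its diameter $\|\mathcal R\|\le\delta^{-1/2}$, by self-adjointness. On its arc, Lemma \ref{apriori} applies with $g=\delta^{1/4}$. The harmonic measure of the arc, seen from $E$, is $\O(\delta^{1/4})$. Since $\ln\|\mathcal R\|$ is subharmonic,
$$\ln\|\mathcal R(E)\|\le\big(\tfrac12+CE^N\delta^{1/4}\big)\ln(1/\delta).$$
This is a contradiction for $m$ large, uniformly in $\eps<\eps_1$. Hence there is a resonance with $|\rho-E|\le3e^{-c_0m/(4\eps)}$. Taking for $m$ the integer part of a small multiple of $\sqrt\Lambda$, we obtain Theorem \ref{th3}.

\end{document}
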